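\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title[Sharp remainders for noisy bi-diagonal matrices]
{Sharp remainders in the Weyl law for bi-diagonal matrices with
Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the eigenvalues of an $N\times N$ bidiagonal Toeplitz matrix
perturbed by Gaussian noise with coupling constant $N^{-\kappa}$, for
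every $\kappa>1/2$. For $\kappa>1$ we obtain the optimal remainder in
the Weyl law, and for $\kappa<2/3$ we find a second term. The main tool
determines $\ln|\det|$ of a Gaussian perturbation of an arbitrary
matrix up to $\mO(\ln N)$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A perturbation can move the eigenvalues of a non-normal matrix by much
more than its norm, and truncated Toeplitz operators are the standard
examples of this instability \cite{TE}. If the perturbation is random,
the eigenvalues tend to obey a Weyl law governed by the symbol. For
Jordan blocks, results of this kind go back to E.B.~Davies and M.~Hager
\cite{DH} and to A.~Guionnet, P.M.~Wood and O.~Zeitouni \cite{GWZ}. Our
subject is the remainder in this law.

Let $0\le|b|<|a|$ and let $P$ be the $N\times N$ matrix with entries
$a$ just above the diagonal, $b$ just below it, and $0$ elsewhere. Its
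symbol $p(\xi)=a\e^{i\xi}+b\e^{-i\xi}$ traces an ellipse $E_1$. Put
\begin{equation}\label{model}
P_\delta=P+\delta Q,\qquad Q=(q_{j,k})_{1\le j,k\le N},
\end{equation}
where the $q_{j,k}$ are independent with law $\mathcal N_\C(0,1)$. Let
$s$ denote arc length on $E_1$, and let $\mu_0=\rho(s)\,ds$ be the image
of $d\xi/2\pi$ under $p$, so that $\rho=(2\pi|p'|)^{-1}$. For a closed
arc $\gamma\subset E_1$ and $r>0$, let $n(r,\gamma)$ be the number of
eigenvalues of $P_\delta$ in
\[
\Gamma(r,\gamma)=\{z\in\C;\ \dist(z,E_1)=\dist(z,\gamma)<r\}.
\]
J.~Sj\"ostrand and M.~Vogel \cite{SV16} proved that if
$\delta\asymp N^{-\kappa}$ with $\kappa>5/2$, if $(\ln N)/N\ll r\ll1$,
and if $\delta_0>0$ is small and fixed, then
\begin{equation}\label{old}
\Big|n(r,\gamma)-N\int_\gamma\rho\,ds\Big|
\le\mO(1)N^{\delta_0}\Big(\frac1r+\ln N\Big)
\end{equation}
with probability at least
$1-\mO(1)(r^{-1}+\ln N)N^{2\kappa}\e^{-2N^{\delta_0}}$.

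The same authors later treated band matrices \cite{SV21} and more
general symbols \cite{SV21b}. The best remainder for the counting
function that we know of is the one in \cite[Theorem 2.1]{SV21} and the
remarks following it. It is $\mO((\ln N)^2)$ for fixed domains, with
probability $1-N^{-D}$, and it still requires $\delta\ll N^{-5/2}$.

Less precise information is available for stronger noise. A.~Basak,
E.~Paquette and O.~Zeitouni \cite{BPZ1,BPZ2} proved weak convergence of
the empirical measure for all $\kappa>1/2$. S.~O'Rourke and P.M.~Wood
\cite{OW} obtained a Wasserstein rate $N^{-\varepsilon}$ in that range,
and an error $\mO(\ln N)$ for smooth test functions when $\kappa$ is
larger ($\kappa\ge2$ for the Jordan block). For $\kappa>1$, A.~Basak,
M.~Vogel and O.~Zeitouni \cite{BVZ} showed that all but a small fraction
of the eigenvalues are at distance $\asymp(\ln N)/N$ from the curve.
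They single out $1/2<\kappa\le1$ as a range left open by their analysis.
Outliers are studied in \cite{SV17,BZ,BCC} and rough symbols in
\cite{No}; see also the survey \cite{Ba}. Several of these works allow
non-Gaussian noise, which we do not consider.

Our first result applies to all coupling constants with
$\delta\sqrt N\ll1$.

\begin{theo}\label{T1}
There is a constant $C=C(a,b)$ with the following property. Let
$N\ge C$, $0<\delta\le1$ and $u\ge\ln(N/\delta)$. With probability
$\ge1-\e^{-u}$, we have
\begin{multline}\label{main1}
\Big|n(r,\gamma)-N\int_\gamma\rho\,ds
-\frac{\pi^2}{6}\,\delta^4N^3\int_\gamma(\rho^3)''ds\Big|\\
\le C\Big(u\Big(\frac1r+\ln N\Big)+\delta N\sqrt u+\delta^6N^4\Big)
\end{multline}
simultaneously for all arcs $\gamma$ and all $r$ such that
$C(\delta^2N+(\ln N)/N)\le r\le1/C$.
\end{theo}

The choice $u=2N^{\delta_0}$ gives \eqref{old} for every $\kappa\ge1$,
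with a better probability and uniformly in $r$ and $\gamma$. For
$\kappa>1$ the factor $u$ can be removed altogether.

\begin{theo}\label{T2}
Fix $K,D>0$ and $0<\varepsilon\le1$, and assume that
\begin{equation}\label{small}
N^{-K}\le\delta\le N^{-1-\varepsilon}.
\end{equation}
There is a constant $C$ such that for $N\ge C$, with probability
$\ge1-N^{-D}$, we have
\begin{equation}\label{main2}
\Big|n(r,\gamma)-N\int_\gamma\rho\,ds\Big|\le C\Big(\frac1r+\ln N\Big)
\end{equation}
simultaneously for all arcs $\gamma$ and all $r$ such that
$C(\ln N)/N\le r\le1/C$.
\end{theo}

\begin{cor}\label{cor}
Let $\delta\asymp N^{-\kappa}$ and fix $D>0$ and a small $r>0$. With
probability $\ge1-N^{-D}$ for large $N$,
\[
\sup_\gamma\Big|n(r,\gamma)-N\int_\gamma\rho\,ds\Big|\le\mO(1)
\begin{cases}
\ln N,&\kappa>1,\\
(\ln N)^2,&\kappa=1,\\
N^{1-\kappa}\sqrt{\ln N},&2/3\le\kappa<1,\\
N^{3-4\kappa},&1/2<\kappa<2/3.
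\end{cases}
\]
\end{cor}

If $b\ne0$, then $\rho$ is not constant, so the last order is attained
by \eqref{main1}. We do not claim that the second and third orders are
optimal. The next result shows that both terms on the right of
\eqref{main2} are needed, and that so is the condition
$r\gtrsim\delta^2N$ in Theorem \ref{T1}. Let $y(z)$ be the signed
distance to $E_1$, positive outside.

\begin{theo}\label{T3}
Fix $D>0$ and let $N$ be large.
\begin{itemize}
\item[(i)] Assume \eqref{small}. There is a constant $C$ such that, if
$C(\ln N)/N\le r\le1/(C\ln N)$, then $N-n(r,E_1)\ge1/(Cr)$ with
probability $\ge1-N^{-D}$.
\item[(ii)] Assume \eqref{small}. Fix a small $r>0$ and an arc with
$0<|\gamma|\le|E_1|/2$. For every $A>0$ there is $D'$ such that
$n(r,\gamma)\ge N\int_\gamma\rho\,ds+A\ln N$ with probability
$\ge N^{-D'}$.
\item[(iii)] Let $\delta\asymp N^{-\kappa}$, $1/2<\kappa<1$, and
$\psi\in C_0^\infty(\R)$. With probability $\ge1-N^{-D}$,
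\[
\frac1N\sum_{\lambda\in\sigma(P_\delta)}
\psi\Big(\frac{y(\lambda)}{\delta^2N}\Big)
=\frac1{2\pi}\int_{E_1}\int_{-\pi\rho(s)}^{\pi\rho(s)}\psi(t)\,dt\,ds
+\mO\Big(\delta^2N+\frac{\ln N}{\delta^2N^2}\Big).
\]
\end{itemize}
\end{theo}

Thus for $\kappa<1$ the eigenvalues fill a strip of width
$\asymp\delta^2N$, and about half of them lie outside the ellipse.

The proofs rest on an estimate which makes no assumption on the
unperturbed matrix. For $A\in\C^{N\times N}$ and $\delta>0$, put
\begin{equation}\label{Psi}
\Psi_\delta(A)=\frac12\sup_{t>0}\big(\ln\det(A^*A+\delta^2t)-t\big).
\end{equation}

\begin{theo}\label{T4}
For all $N\ge1$, $A\in\C^{N\times N}$, $\delta>0$ and $u\ge0$,
\[
\PP\Big(\big|\ln|\det(A+\delta Q)|-\Psi_\delta(A)\big|\ge u\Big)
\le8N\e^{-u}.
\]
\end{theo}

Deterministic equivalents for $N^{-1}\ln|\det(A+\delta Q)|$, in terms of
the singular values of $A$ above a threshold, were found in
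\cite{BPZ1,VZ}. Y.~Han and Z.~Song \cite{HS} recently compared
$\ln|\det|$ with half the logarithm of the second moment, with an error
$o(N)$, for general entries and variance profiles. We also take the
upper bound from the second moment. The lower bound comes from a
negative moment, written as a Gaussian integral in the manner familiar
from \cite{FK}. The point is that the two moments are bounded by the
same variational expression, up to polynomial factors.

Theorem \ref{T4} also applies to general band matrices. Let
$p(\xi)=\sum_{|j|\le m}a_j\e^{ij\xi}$ be any non-constant trigonometric
polynomial, let $P=(a_{k-j})_{1\le j,k\le N}$, and define $P_\delta$ by
\eqref{model}. Throughout the paper we write $\theta=\delta^2N$ and
\begin{equation}\label{phi}
\varphi_\theta(z)=\frac12\sup_{\eta>0}\Big(\int_0^{2\pi}
\ln(|p(\xi)-z|^2+\eta^2)\frac{d\xi}{2\pi}-\frac{\eta^2}{\theta}\Big),
\qquad\mu_\theta=\frac{\Delta\varphi_\theta}{2\pi}.
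\end{equation}
In free probability, $\mu_\theta$ is the Brown measure of the sum of a
normal element and a free circular element, cf.\ \cite{BL,BYZ}. We shall
not use this fact.

\begin{theo}\label{T5}
Let $N$ be large, $0<\delta\le1$ and $u\ge\ln(N/\delta)$. Each of the
following estimates holds with probability $\ge1-\e^{-u}$.
\begin{itemize}
\item[(i)] If $\psi\in C^2(\C)$ is supported in a compact set
$\mathcal K$, then
\[
\Big|\sum_{\lambda\in\sigma(P_\delta)}\psi(\lambda)
-N\int\psi\,d\mu_\theta\Big|
\le C(p,\mathcal K)\,u\,\|\Delta\psi\|_{L^1}.
\]
\item[(ii)] Let $\Omega\subset\C$ be a bounded open set with smooth
boundary. Assume that $p'(\xi)$ is non-zero and transversal to
$\partial\Omega$ whenever $p(\xi)\in\partial\Omega$. Then
\[
\Big|\#(\sigma(P_\delta)\cap\Omega)
-\frac N{2\pi}\mathrm{vol}_{S^1}\,p^{-1}(\Omega)\Big|
\le C(p,\Omega)\,(u\ln N+\delta^2N^2).
\]
\end{itemize}
\end{theo}

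Part (ii) extends the remainder $\mO((\ln N)^2)$ of \cite{SV21} from
$\kappa>5/2$ to $\kappa\ge1$, and it is non-trivial for all
$\kappa>1/2$.

Below, $P$ is bidiagonal unless we speak of a band matrix, and $L(dz)$
is Lebesgue measure. Constants never depend on $N$, $\delta$, $u$, $z$,
$r$ or $\gamma$, except in Section \ref{Slog}, where $r$ and $\gamma$
are fixed.

\section{The range of the symbol and its potentials}

\subsection{Coordinates near the ellipse}
Let $E(s)$ be the positively oriented arc length parametrization of
$E_1$, with exterior unit normal $\nu(s)$ and curvature $k(s)$. For a
small fixed $r_0>0$, the formula $z=E(s)+y\nu(s)$ defines coordinates on
the \emph{collar} $|y|\le r_0$. Here
$\Gamma(r,\gamma)=\{s\in\gamma,\ |y|<r\}$ and $L(dz)=J\,ds\,dy$, where
$J=1+k(s)y\in[1/2,3/2]$. If $\chi$ is smooth, $\nabla\chi$ is supported
in the collar and $F$ is Lipschitz, then
\begin{equation}\label{green}
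\int F\Delta\chi\,L(dz)=-\iint\big(J^{-1}\partial_s\chi\,\partial_sF
+J\,\partial_y\chi\,\partial_yF\big)\,ds\,dy .
\end{equation}

As in \cite{SV16}, let $\zeta_\pm$ be the roots of
$a\zeta^2-z\zeta+b=0$, with $|\zeta_+|\le|\zeta_-|$, and write
$\zeta=\zeta_-$. At $z=p(\xi)$ the roots are $\zeta=\e^{i\xi}$ and
$\zeta_+=(b/a)\e^{-i\xi}$. So if $r_0$ is small, $\zeta$ is a
holomorphic coordinate on the collar, and there
\begin{equation}\label{roots}
\frac{\ln|\zeta|}{y}\asymp1,\qquad
|\zeta_+|,\ |\zeta_+/\zeta|\le q_0<1 .
\end{equation}

\subsection{The potentials}
For a band matrix, put
\[
\varphi_0(z)=\int_0^{2\pi}\ln|p-z|\frac{d\xi}{2\pi},\qquad
m(z,\eta)=\int_0^{2\pi}\frac1{|p-z|^2+\eta^2}\frac{d\xi}{2\pi}.
\]
Then $\Delta\varphi_0/2\pi=\mu_0$ is the image of $d\xi/2\pi$ under $p$.
Since $m$ decreases in $\eta$, differentiation with respect to $\eta$ in
\eqref{phi} gives
\begin{equation}\label{W}
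W_\theta(z):=\varphi_\theta(z)-\varphi_0(z)
=\int_0^\infty\big(m(z,\eta)-\theta^{-1}\big)_+\,\eta\,d\eta .
\end{equation}
The integrand vanishes unless $\dist(z,p(\R))^2+\eta^2<\theta$.
Restricting the supremum in \eqref{phi} to
$\eta_0\le\eta\le\sqrt\theta$ gives a continuous subharmonic function,
which differs from $\varphi_\theta$ by at most $\eta_0^2/\theta$. Hence
$\varphi_\theta$ is continuous and subharmonic, and $\mu_\theta$ is a
probability measure.

In the bidiagonal case, Jensen's formula gives
$\varphi_0=\ln|a|+\max(\ln|\zeta|,0)$.

\begin{prop}\label{PW}
There is a constant $C_1$ such that, for small $\theta$, the function
$W_\theta$ is Lipschitz, is supported in $\{|y|\le C_1\theta\}$, and
satisfies
\[
W_\theta=\frac{(\pi\rho\theta-|y|)_+^2}{2\theta}+\mO(\theta^2),\qquad
\partial_sW_\theta=\pi\rho'\,(\pi\rho\theta-|y|)_++\mO(\theta^2).
\]
If $\chi\in C_0^\infty(\{|y|<r_0\})$ does not depend on $y$ for
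$|y|\le C_1\theta$, then
\begin{equation}\label{mutheta}
\int\chi\,d\mu_\theta=\int_{E_1}\chi\,
\Big(\rho+\frac{\pi^2}6\theta^2(\rho^3)''\Big)ds
+\mO(\theta^3)\int_{E_1}|\partial_s\chi|\,ds .
\end{equation}
\end{prop}

\begin{proof}
Write $|E(s')-z|^2=g+y^2$, where
\[
g=|E(s')-E(s)|^2-2y\,\nu(s)\cdot(E(s')-E(s)).
\]
In the collar, $g>0$ for $s'\ne s$, and $g=(s'-s)^2(J+\mO(s'-s))$. Put
\[
I(s,y,t)=\int_{E_1}\frac{t}{g+t^2}\,\rho(s')\,ds',\qquad t>0 .
\]
Split the integral by a smooth partition of unity. Away from $s'=s$ we
get a function which is smooth up to $t=0$ and vanishes there. Near
$s'=s$ we use the variable $x=\pm\sqrt g$ and get
$\int t(x^2+t^2)^{-1}g_1(s,y,x)\,dx$. Here $g_1$ is smooth, has compact
support in $x$, and $g_1(s,y,0)=\rho(s)J^{-1/2}$. On the Fourier side
this Poisson integral is multiplication by $\pi\e^{-t|\cdot|}$, so it is
also smooth up to $t=0$. Thus, for $0\le t\le1$,
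\[
I=\pi\rho+\mO(|y|+t),\qquad\partial_sI=\pi\rho'+\mO(|y|+t),\qquad
\partial_tI=\mO(1).
\]
With $t=(y^2+\eta^2)^{1/2}$ we have $m=I/t$, so \eqref{W} becomes
\[
W_\theta=\int_{|y|}^1(I-t/\theta)_+\,dt .
\]
For small $\theta$, the function $I-t/\theta$ decreases strictly in $t$
and has a single zero $t_*=\mO(\theta)$. Hence $W_\theta$ vanishes
unless $|y|<t_*$. For $|y|\le C_1\theta$ we have
$t_*=\pi\rho\theta+\mO(\theta^2)$. Where $|y|<t_*$,
\[
W_\theta=\int_{|y|}^{t_*}(I-t/\theta)\,dt,\qquad
\partial_sW_\theta=\int_{|y|}^{t_*}\partial_sI\,dt,
\]
and the two expansions follow. The second one yields
\[
\frac1{2\pi}\int J^{-1}\partial_sW_\theta\,dy
=\frac{\pi^2}{2}\theta^2\rho^2\rho'+\mO(\theta^3)
=\frac{\pi^2}6\theta^2(\rho^3)'+\mO(\theta^3).
\]
We get \eqref{mutheta} from \eqref{green} with $F=W_\theta$ and an
integration by parts in $s$.
\end{proof}

\section{The unperturbed operator}

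\subsection{The regularized determinant}
As in \cite{SV21,OW}, we compare $P$ with a circulant matrix.

\begin{prop}\label{Preg}
For a band matrix, $z$ in a compact set $\mathcal K$, $0<\delta\le1$ and
large $N$, we have
$|\Psi_\delta(P-z)-N\varphi_\theta(z)|\le C\ln(N/\delta)$.
\end{prop}

\begin{proof}
Let $\mathcal N(x)$ be the number of singular values of $P-z$ in
$[0,x]$. They are all at most
$x_0=\sup|p|+\sup_{\mathcal K}|z|$. Up to a matrix of rank $\le2m$, $P$
is a circulant matrix with eigenvalues $p(2\pi j/N)$. The set
$\{\xi\in S^1;\ |p-z|\le x\}$ consists of $\mO(1)$ arcs, because
$|p-z|^2$ is a trigonometric polynomial of degree $\le2m$. By
interlacing,
\[
\mathcal N(x)=\frac N{2\pi}\mathrm{vol}_{S^1}\{|p-z|\le x\}+\mO(1).
\]
We integrate this against $2x(x^2+\eta^2)^{-1}dx$ over $[0,x_0]$ and
find, for $\eta\ge\delta$,
\[
\ln\det\big((P-z)^*(P-z)+\eta^2\big)
=N\int_0^{2\pi}\ln(|p-z|^2+\eta^2)\frac{d\xi}{2\pi}+\mO(\ln(N/\delta)).
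\]
Now put $\eta^2=\delta^2t$, so that $N\eta^2/\theta=t$. By monotonicity
of the logarithms, the restriction to $t\ge1$ lowers $\Psi_\delta(P-z)$
and $N\varphi_\theta(z)$ by at most $1/2$ each.
\end{proof}

\subsection{Minors}
Let $z$ belong to the collar and put $M=z-P$,
\[
v_n=\frac{\zeta^{n+1}-\zeta_+^{n+1}}{\zeta-\zeta_+},\qquad
v=v(z)=(v_0,\dots,v_{N-1}).
\]
By \eqref{roots}, $|v_n|\asymp|\zeta|^n$. The three-term recursion for
tridiagonal determinants gives $\det M=a^Nv_N$, and the cofactors are
\begin{equation}\label{adj}
(\adj M)_{j,k}=a^{N-1}\begin{cases}v_{j-1}v_{N-k},&j\le k,\\
(\zeta\zeta_+)^{j-k}v_{k-1}v_{N-j},&j>k.\end{cases}
\end{equation}
Let $s_1(M)\ge\dots\ge s_N(M)$ be the singular values of $M$. Inside the
ellipse we write $d=-y>0$.

\begin{prop}\label{Pmin}
In the collar, $\sum_{j<N}s_j(M)^{-2}\le CN^2$. If $y\ge0$, then
$|\det M|\asymp\e^{N\varphi_0}$ and $\|\adj M\|_\HS\le CN|\det M|$. If
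$d\ge1/N$, then $\|v\|^2\asymp1/d$ and
\begin{equation}\label{adj2}
(\adj M)_{j,k}=a^{N-1}v_{j-1}v_{N-k}+\mO(|a\zeta|^N)
\quad\text{for all }j,k.
\end{equation}
For two such interior points,
\begin{equation}\label{vv}
|(v(z)|v(\tilde z))|\le C\,(d+\tilde d+|z-\tilde z|)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
If $y\ge0$, all entries in \eqref{adj} are $\mO(|a\zeta|^N)$. This gives
the statements for $y\ge0$, including the first one, since
$\|M^{-1}\|_\HS\le CN$.

If $y\le0$, delete the last row and the first column of $M$. The
resulting matrix $M'$ is lower triangular, and its inverse has the
bounded entries $-v_{j-k}/a$, $j\ge k$. Since $s_j(M)\ge s_j(M')$, we
get $\sum_{j<N}s_j(M)^{-2}\le\|M'^{-1}\|_\HS^2\le CN^2$.

For $y\le0$ and $j>k$, both lines of \eqref{adj} are $\mO(|a\zeta|^N)$,
which proves \eqref{adj2}. The last two estimates follow by summing
geometric series. For \eqref{vv} this gives the bound
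$C/|1-\zeta\overline{\tilde\zeta}|$, and the denominator is at least
$\max(1-|\zeta|,1-|\tilde\zeta|,|\zeta-\tilde\zeta|)$.
\end{proof}

\section{The determinant of the perturbed operator}

\subsection{An arbitrary matrix}
\begin{proof}[Proof of Theorem \ref{T4}]
Since $\Psi_\delta(A)=\Psi_1(A/\delta)+N\ln\delta$, we may take
$\delta=1$. Put $X=A+Q$ and $\Psi=\Psi_1(A)$.

\smallskip\noindent a) \emph{Upper bound.} By unitary invariance of $Q$,
we may assume that $A=\mathrm{diag}(s_1,\dots,s_N)$. Then
$\det X=\sum_I\det Q_{I,I}\prod_{j\notin I}s_j$, where $I$ runs over the
subsets of $\{1,\dots,N\}$. The principal minors $\det Q_{I,I}$ are
orthogonal in $L^2$, with squared norms $|I|!$. So the part $f_k$ of
$\det X$ which is homogeneous of degree $k$ in $Q$ satisfies
\begin{equation}\label{chaos}
\EE|f_k|^2=k!\sum_{|I|=k}\prod_{j\notin I}s_j^2,
\end{equation}
and
\[
\EE|\det X|^2=\int_0^\infty\det(A^*A+t)\,\e^{-t}\,dt .
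\]
The integrand is at most $\e^{2\Psi}$. For $t\ge2N$ we also have
$\det(A^*A+t)\le\det(A^*A+2N)\,\e^{(t-2N)/2}$. Hence
$\EE|\det X|^2\le(2N+2)\e^{2\Psi}$, and
\[
\PP(\ln|\det X|\ge\Psi+u)\le4N\e^{-2u}.
\]

\smallskip\noindent b) \emph{A negative moment.} Let $0<\eta\le1$. We
have
\[
\det(X^*X+\eta^2)^{-1}
=\pi^{-N}\int_{\C^N}\e^{-|Xx|^2-\eta^2|x|^2}L(dx).
\]
The components of $Qx$ are independent with law
$\mathcal N_\C(0,|x|^2)$, so
\[
\EE\,\e^{-|Xx|^2}=(1+|x|^2)^{-N}\e^{-|Ax'|^2},\qquad
x'=\frac{x}{\sqrt{1+|x|^2}} .
\]
The map $x\mapsto x'$ is a diffeomorphism onto the unit ball, and
$L(dx')=(1+|x|^2)^{-N-1}L(dx)$. Moreover
$(1+|x|^2)\e^{-\eta^2|x|^2}\le\eta^{-2}$. Thus, for every $t>0$,
\begin{align*}
\EE\det(X^*X+\eta^2)^{-1}
&\le\eta^{-2}\pi^{-N}\int_{|x'|<1}\e^{-|Ax'|^2}L(dx')\\
&\le\eta^{-2}\pi^{-N}\int_{\C^N}\e^{-|Ax'|^2+t(1-|x'|^2)}L(dx')
=\frac{\eta^{-2}\,\e^t}{\det(A^*A+t)} .
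\end{align*}
Taking the infimum over $t$, we obtain
\begin{equation}\label{neg}
\EE\det(X^*X+\eta^2)^{-1}\le\eta^{-2}\e^{-2\Psi}.
\end{equation}

\smallskip\noindent c) \emph{Lower bound.} We remove $\eta$ by a
standard argument, cf.\ \cite{SST}. Almost surely
$\|X^{-1}\|_\HS^2=\sum_jd_j^{-2}$, where $d_j$ is the distance from the
$j$th column of $X$ to the span of the others. Given the other columns,
$d_j$ is the modulus of a complex Gaussian variable of variance one, so
$\PP(d_j^2\le N\eta^2)\le N\eta^2$. Outside an event of probability
$\le N^2\eta^2$, we therefore have $\eta^2\|X^{-1}\|_\HS^2\le1$, and
hence $\det(X^*X+\eta^2)\le\e\,|\det X|^2$. By \eqref{neg} and Markov's
inequality,
\[
\PP(\ln|\det X|\le\Psi-u)\le N^2\eta^2+\eta^{-2}\e^{1-2u}.
\]
For $\eta^2=\e^{-u}/N$ this is $(1+\e)N\e^{-u}\le4N\e^{-u}$.
\end{proof}

For a band matrix, put
$Z(z)=\ln|\det(P_\delta-z)|-N\varphi_\theta(z)$.

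\begin{prop}\label{PZ}
Let $\mathcal K$ be compact, $0<\delta\le1$ and $N$ large. Then
$\EE\,\e^{|Z(z)|/2}\le(N/\delta)^C$ for $z\in\mathcal K$. For every
finite deterministic measure $\mu$ on $\mathcal K$ and every
$u\ge\ln(N/\delta)$,
\[
\PP\Big(\int|Z|\,d\mu>Cu\,\mu(\mathcal K)\Big)\le\e^{-u}.
\]
\end{prop}

\begin{proof}
The first bound follows from Theorem \ref{T4} and Proposition
\ref{Preg}. If $\mu(\mathcal K)=1$, Jensen's inequality gives
$\EE\exp(\frac12\int|Z|\,d\mu)\le(N/\delta)^C$, and we apply Markov's
inequality.
\end{proof}

\subsection{More precise estimates for weak noise}\label{Sweak}
Assume \eqref{small}. Put $w=C_2(\ln N)/N$, with $C_2$ so large that
$|\zeta|^N\le N^{-K-2}$ for $y\le-w$. Define
\[
V(y)=\ln(\delta/|y|)\ \text{ for }y\le-w,\qquad
V(y)=0\ \text{ for }y\ge w,
\]
and let $V$ be affine on $[-w,w]$. In the collar, put
\[
Y(z)=\ln|\det(P_\delta-z)|-N\varphi_0(z)-V(y).
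\]
By Proposition \ref{PW}, $NW_\theta=\mO(N\theta)=\mO(1)$. Therefore
\begin{equation}\label{YZ}
Y=Z+\mO(\ln N).
\end{equation}
Put $G(z)=1$ for $y\ge w$, and
\[
G(z)=\|v\|^{-2}\sum_{j,k}v_{j-1}v_{N-k}\,q_{k,j}\qquad\text{for }y\le-w .
\]
In the second case $G(z)$ has the law $\mathcal N_\C(0,1)$, and by
Proposition \ref{Pmin},
\begin{equation}\label{cov}
\big|\EE\,G(z)\overline{G(\tilde z)}\big|
=\frac{|(v(z)|v(\tilde z))|^2}{\|v(z)\|^2\|v(\tilde z)\|^2}
\le\frac{C\,d\tilde d}{(d+\tilde d+|z-\tilde z|)^2}.
\end{equation}

The next proof expands the determinant by degree in $Q$, as in
\cite{BPZ2,BZ}. It uses hypercontractivity \cite[Theorem 5.10]{Ja}: a
polynomial $f$ of degree $k$ in Gaussian variables satisfies
$\|f\|_{L^q}\le(q-1)^{k/2}\|f\|_{L^2}$ for $q\ge2$.

\begin{prop}\label{Plin}
For $w\le|y|\le r_0$ we have $Y(z)=\ln|G(z)+R(z)|+\mO(1)$, where the
last term is deterministic and
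$\|R(z)\|_{L^q}\le C_qN^{-\varepsilon}$ for every $q\ge2$ and
$N\ge N_q$.
\end{prop}

\begin{proof}
Write $f=\det(M-\delta Q)=\sum_kf_k$ with $f_k$ homogeneous of degree
$k$ in $Q$. Then $f_0=\det M$ and $f_1=-\delta\tr(Q\adj M)$. Put
\[
B^2=|f_0|^2+\EE|f_1|^2=|\det M|^2+\delta^2\|\adj M\|_\HS^2,\qquad
S=\delta^2\sum_{j<N}s_j(M)^{-2}.
\]
By Proposition \ref{Pmin}, $S\le CN^{-2\varepsilon}$. We use
\eqref{chaos}, with a factor $\delta^{2k}$, and separate the sets $I$
according to whether they contain $N$. For $k\ge1$ this gives
\[
\EE|f_k|^2\le S^k|f_0|^2+kS^{k-1}\delta^2\prod_{j<N}s_j(M)^2
\le kS^{k-1}B^2 .
\]
By hypercontractivity,
\[
\|f-f_0-f_1\|_{L^q}\le B\sum_{k\ge2}(q-1)^{k/2}\sqrt k\,S^{(k-1)/2}
\le C_qN^{-\varepsilon}B .
\]

If $y\ge w$, then $\|f_1\|_{L^2}\le CN^{-\varepsilon}|f_0|$ and
$B\asymp|f_0|\asymp\e^{N\varphi_0}$. We take $R=(f-f_0)/f_0$.

If $y\le-w$, put $B_1=-\delta a^{N-1}\|v\|^2$, so that
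$|B_1|\asymp\e^{N\varphi_0+V}$. By \eqref{adj2} and the choice of $w$,
the Gaussian variable $f_0+f_1-B_1G$ has $L^2$ norm at most
$C(1+\delta N)|a\zeta|^N\le CN^{-2}|B_1|$. In particular
$B\asymp|B_1|$. We take $R=f/B_1-G$.
\end{proof}

To gain a logarithm over Proposition \ref{PZ}, we use that the values of
$G$ at well separated points are almost independent. This is a familiar
idea in the theory of Gaussian analytic functions, cf.\ \cite{NSV}.

\begin{lemma}\label{Lind}
Let $G_1,\dots,G_I$ be complex linear combinations of the $q_{j,k}$, of
variance one, with $|\EE\,G_i\overline{G_j}|\le C_0/(1+|i-j|^2)$. Then
$\EE\exp(c\sum_i|\ln|G_i||)\le\e^{CI}$, where $c,C>0$ depend only on
$C_0$.
\end{lemma}

\begin{proof}
Split the indices into residue classes modulo a large integer
$l=l(C_0)$. Within a class, each row of the covariance matrix has
off-diagonal entries with absolute sum $\le1/2$. The spectrum of that
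matrix thus lies in $[1/2,3/2]$, and the joint density is at most
$\prod_i(2/\pi)\e^{-2|x_i|^2/3}$. Since
$\max(|x|,|x|^{-1})\e^{-2|x|^2/3}$ is integrable on $\C$, the claim
holds for each class with $c=1$. H\"older's inequality gives the lemma
with $c=1/l$.
\end{proof}

\begin{prop}\label{Pint}
Let $s_0\in E_1$ and $w\le d_0\le r_0/2$. For every $D$ there is a
constant $C$ such that, for large $N$ and with probability
$\ge1-N^{-D}$,
\begin{align}
\int_{w\le|y|\le r_0/2,\ |s-s_0|\le2|y|}|Y|\,\frac{L(dz)}{y^2}
&\le C\ln N,\label{cone}\\
\int_{d_0\le|y|\le2d_0}|Y|\,\frac{L(dz)}{y^2}
&\le C\Big(\frac1{d_0}+\ln N\Big).\label{shell}
\end{align}
\end{prop}

\begin{proof}
Let $\mathcal A_z$ be the event that $|R(z)|\le N^{-\varepsilon/2}$ and
$|Y(z)|\le C_3\ln N$. If $C_3$ is large, Propositions \ref{Plin} and
\ref{PZ} and \eqref{YZ} give $\PP(\mathcal A_z^c)\le N^{-2D-6}$ and
$\EE\,Y^2\le C(\ln N)^2$. The measure $y^{-2}L(dz)$ has mass $\mO(N)$ on
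$\{w\le|y|\le r_0\}$. By the Cauchy--Schwarz and Markov inequalities,
$|Y|1_{\mathcal A_z^c}$ contributes at most $1$ to either integral,
except with probability $N^{-D-1}$.

On $\mathcal A_z$ we have $|Y|\le C(1+|\ln|G||)$. Indeed, if
$|G|\ge2N^{-\varepsilon/2}$ this follows from Proposition \ref{Plin},
and otherwise $|\ln|G||\ge(\varepsilon/4)\ln N$. The constant term
satisfies the bounds \eqref{cone} and \eqref{shell}. It remains to prove
them with $Y$ replaced by $\ln|G|$, which vanishes for $y>0$.

For \eqref{cone}, consider the points $z_i$ with coordinates
\[
d=2^i\beta w,\quad s=s_0+\alpha d,\qquad
(\alpha,\beta)\in[-2,2]\times[1,2],
\]
for $0\le i\le\log_2(r_0/2w)$. For \eqref{shell}, cut the ellipse into
two halves, and cover each of them with the points
\[
d=\beta d_0,\quad s=(i+\alpha)d_0,\qquad
(\alpha,\beta)\in[0,1]\times[1,2].
\]
The number $I$ of indices is $\mO(\ln N)$ in the first case and
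$\mO(1/d_0)$ in the second. In both cases the integral is at most a
constant times the average over $(\alpha,\beta)$ of
$\sum_i|\ln|G(z_i)||$. For fixed $(\alpha,\beta)$, \eqref{cov} bounds
the correlations by $C2^{-|i-j|}$ and by $C/(1+|i-j|^2)$ respectively,
so Lemma \ref{Lind} applies. By Jensen's inequality the average has the
same exponential moment bound. It is therefore at most $C(I+\ln N)$,
except with probability $N^{-D-1}$.
\end{proof}

\section{Counting eigenvalues}

We use the identity
\begin{equation}\label{PL}
\sum_{\lambda\in\sigma(P_\delta)}\chi(\lambda)
=\frac1{2\pi}\int\Delta\chi\,\ln|\det(P_\delta-z)|\,L(dz),
\qquad\chi\in C_0^2(\C).
\end{equation}
Fix a smooth non-decreasing function $h$, equal to $0$ on $]-\infty,0]$
and to $1$ on $[1,\infty[$.

\subsection{Band matrices}
\begin{proof}[Proof of Theorem \ref{T5}]
Part (i) follows from \eqref{PL} and Proposition \ref{PZ} with
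$\mu=|\Delta\psi|L(dz)$.

In (ii) we may assume that $\theta$ is small, since otherwise
$\delta^2N^2\gtrsim N$. The set $p^{-1}(\partial\Omega)\subset S^1$ is
finite and $p'\ne0$ on it. So for $z$ in a small neighbourhood $U$ of
$\partial\Omega$, we have $\mathrm{vol}_{S^1}\{|p-z|\le x\}\le Cx$ for
all $x>0$. This gives $m(z,\eta)\le C/(\dist(z,p(\R))+\eta)$. By
\eqref{W}, on $U$ we have $0\le W_\theta\le C\theta$, and $W_\theta=0$
where $\dist(z,p(\R))\ge C\theta$.

Let $F=\partial\Omega\cap p(\R)$, and let $t(z)$ be the signed distance
to $\partial\Omega$, positive in $\Omega$. With $w=\theta+1/N$ and a
small constant $c>0$, put
\[
\omega(z)=c\Big(w^2+\prod_{z'\in F}|z-z'|^2\Big)^{1/2},\qquad
\chi_-=h\Big(\frac t\omega\Big),\qquad
\chi_+=h\Big(1+\frac t\omega\Big)
\]
on $U$, and let $\chi_\pm=1_\Omega$ outside $U$. Then
$\chi_-\le1_\Omega\le\chi_+$, with equality outside
$\mathcal T=\{z\in U;\ |t|\le\omega\}$. On $\mathcal T$ we have
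$|\Delta\chi_\pm|\le C\omega^{-2}$. A dyadic decomposition around $F$
gives $\|\Delta\chi_\pm\|_{L^1}\le C\ln N$.

If $F\neq\emptyset$, transversality gives
$\dist(z,F)\le C(|t|+\dist(z,p(\R)))$ on $U$. For small $c$ it follows
that $\dist(z,F)\le C(w+\dist(z,p(\R)))$ on $\mathcal T$. Hence
\[
\int|\Delta\chi_\pm|\,W_\theta\,L(dz)\le C\theta,\qquad
\mu_0(\mathcal T)\le Cw .
\]
If $F=\emptyset$, both quantities vanish. Thus
$\int\chi_\pm\,d\mu_\theta=\mu_0(\Omega)+\mO(w)$. We conclude by
applying (i) to $\chi_\pm$ with $2u$ in place of $u$.
\end{proof}

\subsection{Cutoff functions near the ellipse}\label{Scut}
Let $\gamma=[s_1,s_2]$ be an arc with $|\gamma|\le\frac23|E_1|$. Let
$\ell$ and $w$ be parameters with
\[
1/N\le\ell\le w,\qquad4w\le r\le r_0/4 .
\]
Fix a smooth non-decreasing function $\Lambda$ with $\Lambda(x)=1$ for
$x\le0$ and $\Lambda(x)=1+x$ for $x\ge1$. Put
$\omega(y)=\ell\Lambda((|y|-w)/\ell)$. Then
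$\omega\asymp\ell+(|y|-w)_+$, $|\omega'|\le C$ and
$|\omega''|\le C/\omega$. Define
\begin{align*}
\chi_-&=h\Big(\frac{s-s_1}\omega\Big)h\Big(\frac{s_2-s}\omega\Big)
h\Big(2-\frac{2|y|}r\Big),\\
\chi_+&=h\Big(1+\frac{s-s_1}\omega\Big)h\Big(1+\frac{s_2-s}\omega\Big)
h\Big(2-\frac{|y|}r\Big).
\end{align*}
Since $r_0$ is small, the supports do not wrap around the ellipse. We
have $\chi_-\le1_{\Gamma'}\le\chi_+$ for every set $\Gamma'$ between the
interior and the closure of $\Gamma(r,\gamma)$. For $|y|\le w$ the
functions $\chi_\pm$ do not depend on $y$, have total variation $\le2$
in $s$, and agree with $1_\gamma$ outside a set of length $\le2\ell$.
For $j=1,2$,
\begin{equation}\label{der}
|\nabla^j\chi_\pm|\le\frac C{\omega^j}
1_{\{\min_i|s-s_i|\le\omega,\ |y|\le2r\}}
+\frac C{r^j}1_{\{r/2\le|y|\le2r\}} .
\end{equation}
Integrating first in $s$, we get
\begin{equation}\label{L1}
\|\Delta\chi_\pm\|_{L^1}\le C\Big(\frac w\ell+\ln N+\frac1r\Big).
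\end{equation}

For Theorems \ref{T1} and \ref{T2} it suffices to estimate
$\sum_\lambda\chi_\pm(\lambda)$ for the $\mO(N^2\ln N)$ pairs
$(r,\gamma)$ as above in which $r$ is a power of $2$ and $s_1,s_2$ are
multiples of $|E_1|/N$. Indeed, if $|\gamma|\le|E_1|/2$, then
$\Gamma(r,\gamma)$ lies between two sets of this kind, the smaller one
possibly empty. Their main terms differ by $\mO(1)$ and their values of
$r$ by a factor of at most $2$. A longer arc is cut into two halves.

\subsection{Proof of Theorem \ref{T1}}
The condition on $r$ implies that $\theta$ is small. We choose
\[
w=C_1\theta+\frac{\ln N}N,\qquad\ell=\min\big(w,\sqrt{wu/N}\big).
\]
By \eqref{mutheta},
\[
N\int\chi_\pm\,d\mu_\theta=N\int_\gamma\rho\,ds
+\frac{\pi^2}6N\theta^2\int_\gamma(\rho^3)''ds+\mO(N\ell+N\theta^3).
\]
Apply Theorem \ref{T5}(i), with $5u$ in place of $u$, to all the
functions $\chi_\pm$ selected in Section \ref{Scut}. As $u\ge\ln N$, the
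union of the exceptional events has probability $\le\e^{-u}$. Outside
it, by \eqref{L1}, the total error is at most a constant times
\[
N\ell+\frac{uw}\ell+u\Big(\ln N+\frac1r\Big)+N\theta^3 .
\]
Finally $N\ell+uw/\ell\le u+2\sqrt{Nwu}\le C(u+\delta N\sqrt u)$,
$N\theta^2=\delta^4N^3$ and $N\theta^3=\delta^6N^4$. \qed

\subsection{Proof of Theorem \ref{T2}}
Take $w$ as in Section \ref{Sweak} and $\ell=w$. Then
$\omega\asymp|y|$ and $\omega\le2|y|$ for $|y|\ge w$, while $\omega=|y|$
for $|y|\ge2w$. For $\chi=\chi_\pm$, \eqref{PL} reads
\[
\sum_\lambda\chi(\lambda)=N\int\chi\,d\mu_0
+\frac1{2\pi}\int(V+Y)\,\Delta\chi\,L(dz).
\]
The first term is $N\int_\gamma\rho\,ds+\mO(\ln N)$. The function $V$
does not depend on $s$, and $\partial_y\chi=0$ for $|y|\le w$. So
\eqref{green} and \eqref{der} give
\[
\Big|\int V\Delta\chi\,L(dz)\Big|
\le C\iint_{|y|\ge w}\frac{|\partial_y\chi|}{|y|}\,ds\,dy
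\le C\Big(\ln N+\frac1r\Big).
\]
We have thus shown that
\begin{equation}\label{red}
\sum_\lambda\chi(\lambda)=N\int_\gamma\rho\,ds
+\frac1{2\pi}\int Y\Delta\chi\,L(dz)+\mO\Big(\ln N+\frac1r\Big),
\end{equation}
with a deterministic error term.

On $\{|y|\le w\}$ the measure $|\Delta\chi|L(dz)$ has mass $\mO(1)$. By
Proposition \ref{PZ} and \eqref{YZ}, this region contributes
$\mO(\ln N)$ to the integral in \eqref{red}, except with probability
$N^{-D-3}$. On $\{|y|\ge w\}$ we use \eqref{der}, together with
\eqref{cone} for $s_0=s_1,s_2$ and \eqref{shell} for $d_0=r/2,\,r$. The
contribution is $\mO(\ln N+1/r)$, except with probability
$\mO(N^{-D-3})$. A union bound over the pairs selected in Section
\ref{Scut} completes the proof. \qed

\medskip
Corollary \ref{cor} follows from Theorem \ref{T2} and from Theorem
\ref{T1} with $u=C\ln N$.

\section{Optimality}

\subsection{The term $1/r$}
We prove Theorem \ref{T3}(i). Let $T$ be a large fixed power of $2$, and
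assume that $w\le r\le1/(T\ln N)$. Define $\chi$ in the collar as a
function of $d=-y$ by
\[
\chi=0\ \text{ for }d\le r,\qquad
\partial_d\chi=h\Big(\frac dr-1\Big)h\Big(2-\frac d{Tr}\Big),
\]
and extend it by constants. Then $0\le\chi\le2Tr$, and $\chi$ vanishes
on $\Gamma(r,E_1)$ and outside the ellipse. As $\varphi_0$ is constant
inside the ellipse, \eqref{PL} gives
$2\pi\sum_\lambda\chi(\lambda)=\int(V+Y)\Delta\chi\,L(dz)$. By
\eqref{green},
\[
\int V\Delta\chi\,L(dz)=\iint\frac{J\,\partial_d\chi}{d}\,ds\,dy
\ge\frac{|E_1|}2\ln\frac T2 .
\]
On the other hand,
\[
|\Delta\chi|\le C\Big(\frac1r1_{[r,2r]}+\frac1{Tr}1_{[Tr,2Tr]}
+1_{[r,2Tr]}\Big)(d).
\]
By \eqref{shell}, with probability $\ge1-N^{-D}$ we have
$\int_{d_0\le d\le2d_0}|Y|\,L(dz)\le Cd_0$ for all
$d_0=r,2r,4r,\dots,Tr$. Then $\int|Y\Delta\chi|\,L(dz)\le C$, with $C$
independent of $T$. For large $T$ we get
$\sum_\lambda\chi(\lambda)\ge1$, and so $N-n(r,E_1)\ge1/(2Tr)$. \qed

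\subsection{The term $\ln N$}\label{Slog}
We prove Theorem \ref{T3}(ii) by translating $Q$ so that $G$ winds
rapidly along the normal at $s_1$. We first control the effect of a
translation on $\Psi_\delta$.

\begin{lemma}\label{Llip}
For all $A,H\in\C^{N\times N}$,
$|\Psi_\delta(A+\delta H)-\Psi_\delta(A)|\le1+\|H\|_\HS$.
\end{lemma}

\begin{proof}
Restrict the supremum in \eqref{Psi} to $t\ge1$, which changes
$\Psi_\delta$ by at most $1/2$. It is then attained at some
$t\in[1,N]$, and there $\mathcal R=(A^*A+\delta^2t)^{-1}$ satisfies
$\delta^2\tr\mathcal R\le1$. For this $t$, the derivative of
$\frac12\ln\det(A^*A+\delta^2t)$ in the direction $\delta H$ has modulus
\[
\delta\,|\mathrm{Re}\tr(\mathcal RA^*H)|
\le\delta(\tr\mathcal R)^{1/2}\|H\|_\HS\le\|H\|_\HS .
\]
Along the segment from $A$ to $A+\delta H$ the maximum is Lipschitz, and
its derivative agrees almost everywhere with that of a maximizing
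function. Integrating gives the lemma.
\end{proof}

Let $\alpha>0$ be a large constant. Constants depend on $\alpha$ only
when this is indicated, and $N$ is large depending on $\alpha$. We have
\[
(1-x)^{-1-i\alpha}=\sum_{n\ge0}h_nx^n,\qquad
h_n=\prod_{k=1}^n\Big(1+\frac{i\alpha}k\Big)=\mO_\alpha(1).
\]
Let $\zeta_1=\zeta(E(s_1))$. For $n=(j-1)+(N-k)$, put
$H_{k,j}=\e^{2\alpha}h_n\zeta_1^{-n}/(n+1)$ if $n<N$, and $H_{k,j}=0$
otherwise. Then $\|H\|_\HS^2\le C_\alpha\ln N$. Let $\PP_H$ and $\EE_H$
refer to the model in which $Q$ is replaced by $Q+H$. The density of
$\PP_H$ with respect to $\PP$ has $L^2$ norm $\exp\|H\|_\HS^2$, so for
every event $\mathcal A$,
\begin{equation}\label{CM}
\PP_H(\mathcal A)\le N^{C_\alpha}\PP(\mathcal A)^{1/2}.
\end{equation}

\smallskip\noindent a) \emph{The mean of $Y$.} Apply Theorem \ref{T4} to
$P+\delta H-z$. By Lemma \ref{Llip}, Proposition \ref{Preg} and
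\eqref{YZ},
\begin{equation}\label{EH1}
\EE_HY^2\le C(\ln N)^2\quad\text{in the collar}.
\end{equation}
For $y\le-w$, the translation adds to $G(z)$ a deterministic number
$G_H(z)$, with $|G_H|\le\|H\|_\HS$. Put $G_H=0$ for $y\ge w$. By
\eqref{CM} and Proposition \ref{Plin}, we have
$|R|\le N^{-\varepsilon/2}\le|G|/2$ outside an event of
$\PP_H$-probability $\mO(N^{-\varepsilon})$. By \eqref{EH1} and the
Cauchy--Schwarz inequality, that event contributes $o(1)$ to the mean.
A variable $g$ with law $\mathcal N_\C(0,1)$ satisfies
$\EE\,|\ln|g+x|-\ln(1+|x|)|\le C$ for all $x\in\C$. Hence
\begin{equation}\label{EH2}
\EE_HY=\ln(1+|G_H|)+\mO(1)\quad\text{for }|y|\ge w .
\end{equation}

\smallskip\noindent b) \emph{The function $G_H$.} By \eqref{roots},
$\sum_{i=0}^nv_iv_{n-i}=\zeta^{n+2}(\zeta-\zeta_+)^{-2}(n+1+\mO(1))$.
So for $d\ge w$,
\[
G_H=\frac{\zeta^2}{\|v\|^2(\zeta-\zeta_+)^2}
\Big(\e^{2\alpha}(1-\zeta/\zeta_1)^{-1-i\alpha}
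+\mO_\alpha(\ln(1/d))\Big).
\]
The prefactor has modulus $\asymp d$, so $G_H=\mO_\alpha(1)$. In the
cone $|s-s_1|\le2d$, put $\vartheta=\arctan((s-s_1)/d)$. There
\[
1-\zeta/\zeta_1=2\pi\rho(s_1)\big(d-i(s-s_1)\big)+\mO(d^2),
\]
which has modulus $\asymp d$ and argument $-\vartheta+\mO(d)$. Note that
$2\alpha-\alpha\vartheta>0$. Hence there is a small $d_\alpha>0$ such
that for $w\le d\le d_\alpha$,
\[
\ln(1+|G_H|)=\mO(1)+\begin{cases}
2\alpha-\alpha\vartheta,&|s-s_1|\le2d,\\
0,&|s-s_2|\le2d.\end{cases}
\]

\smallskip\noindent c) \emph{Conclusion.} We use \eqref{red} with
$\chi=\chi_-$. By \eqref{EH1}, the region $|y|\le w$ contributes
$\mO(\ln N)$ to $\EE_H\int Y\Delta\chi\,L(dz)$. So do the terms $\mO(1)$
in a) and b), by \eqref{L1}. The regions $w\le d\le2w$ and
$d\ge d_\alpha$ contribute $\mO_\alpha(1)$.

There remains the cone at $s_1$, with $2w\le d\le d_\alpha$. There
$\chi=X(\vartheta):=h(\tan\vartheta)$ and
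\[
\Delta\chi\,L(dz)=\big(X''(\vartheta)+\mO(d)\big)\,d\vartheta\,
\frac{|dy|}{d}.
\]
Since $\int X''d\vartheta=0$ and $\int\vartheta X''d\vartheta=-1$, the
term $2\alpha-\alpha\vartheta$ contributes
$\alpha\ln(d_\alpha/2w)+\mO_\alpha(1)$. As $n(r,\gamma)\ge
\sum_\lambda\chi(\lambda)$ and $\ln(d_\alpha/2w)=(1+o(1))\ln N$, we get
\[
\EE_H\,n(r,\gamma)-N\int_\gamma\rho\,ds
\ge\Big(\frac\alpha{2\pi}-C\Big)\ln N .
\]
Choose $\alpha$ so that the right-hand side is at least $A\ln N+1$.
Since $n(r,\gamma)\le N$, the event in Theorem \ref{T3}(ii) has
$\PP_H$-probability $\ge1/N$. By \eqref{CM}, its $\PP$-probability is
$\ge N^{-2-2C_\alpha}$. \qed

\subsection{The width of the spectrum}
We prove Theorem \ref{T3}(iii). Put $\chi(z)=\psi(y/\theta)$. Then
$\Delta\chi=\theta^{-2}\psi''(y/\theta)+\mO(\theta^{-1})$ and
$\|\Delta\chi\|_{L^1}=\mO(1/\theta)$. By Theorem \ref{T5}(i), with
probability $\ge1-N^{-D}$,
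\[
\frac1N\sum_\lambda\chi(\lambda)=\int\chi\,d\mu_\theta
+\mO\Big(\frac{\ln N}{N\theta}\Big).
\]
By Proposition \ref{PW}, with $y=\theta t$,
\begin{align*}
\int\chi\,d\mu_\theta&=\psi(0)+\frac1{2\pi}\int W_\theta\Delta\chi\,L(dz)\\
&=\psi(0)+\frac1{2\pi}\iint\frac{(\pi\rho-|t|)_+^2}2\,\psi''(t)\,dt\,ds
+\mO(\theta).
\end{align*}
Two integrations by parts turn the inner integral into
$\int_{-\pi\rho}^{\pi\rho}\psi\,dt-2\pi\rho\,\psi(0)$. Since
$\int\rho\,ds=1$, the terms with $\psi(0)$ cancel, and the result
follows. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A.~Basak, \emph{Spectral properties of random perturbations
of non-normal Toeplitz matrices}, arXiv:2509.13274.

\bibitem{BPZ1} A.~Basak, E.~Paquette and O.~Zeitouni,
\emph{Regularization of non-normal matrices by Gaussian noise---the
banded Toeplitz and twisted Toeplitz cases}, Forum Math. Sigma
\textbf{7} (2019), e3.

\bibitem{BPZ2} A.~Basak, E.~Paquette and O.~Zeitouni, \emph{Spectrum of
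random perturbations of Toeplitz matrices with finite symbols}, Trans.
Amer. Math. Soc. \textbf{373} (2020).

\bibitem{BVZ} A.~Basak, M.~Vogel and O.~Zeitouni, \emph{Localization of
eigenvectors of non-Hermitian banded noisy Toeplitz matrices}, Probab.
Math. Phys. \textbf{4} (2023), arXiv:2103.17148.

\bibitem{BZ} A.~Basak and O.~Zeitouni, \emph{Outliers of random
perturbations of Toeplitz matrices with finite symbols}, Probab. Theory
Related Fields \textbf{178} (2020), arXiv:1905.10244.

\bibitem{BYZ} S.~Belinschi, Z.~Yin and P.~Zhong, \emph{The Brown measure
of a sum of two free random variables, one of which is triangular
elliptic}, arXiv:2209.11823.

\bibitem{BL} P.~Biane and F.~Lehner, \emph{Computation of some examples
of Brown's spectral measure in free probability}, Colloq. Math.
\textbf{90} (2001), arXiv:math/9912242.

\bibitem{BCC} C.~Bordenave, F.~Chapon and M.~Capitaine, \emph{Outliers
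of perturbations of banded Toeplitz matrices}, arXiv:2410.16439.

\bibitem{DH} E.B.~Davies and M.~Hager, \emph{Perturbations of Jordan
matrices}, J. Approx. Theory \textbf{156} (2009), 82--94.

\bibitem{FK} Y.V.~Fyodorov and B.A.~Khoruzhenko, \emph{On absolute
moments of characteristic polynomials of a certain class of complex
random matrices}, Comm. Math. Phys. \textbf{273} (2007),
arXiv:math-ph/0602032.

\bibitem{GWZ} A.~Guionnet, P.M.~Wood and O.~Zeitouni, \emph{Convergence
of the spectral measure of non-normal matrices}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 667--679.

\bibitem{HS} Y.~Han and Z.~Song, \emph{A new second-moment method for
spectral measures of inhomogeneous non-Hermitian random matrices},
arXiv:2611.25547.

\bibitem{Ja} S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge
University Press, 1997.

\bibitem{NSV} F.~Nazarov, M.~Sodin and A.~Volberg, \emph{The
Jancovici--Lebowitz--Manificat law for large fluctuations of random
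complex zeroes}, Comm. Math. Phys. \textbf{284} (2008).

\bibitem{No} L.~No\"el, \emph{Probabilistic Weyl law for twisted
Toeplitz matrices with rough symbols}, arXiv:2604.07370.

\bibitem{OW} S.~O'Rourke and P.M.~Wood, \emph{Quantitative results for
banded Toeplitz matrices subject to random and deterministic
perturbations}, arXiv:2106.04785.

\bibitem{SST} A.~Sankar, D.A.~Spielman and S.-H.~Teng, \emph{Smoothed
analysis of the condition numbers and growth factors of matrices}, SIAM
J. Matrix Anal. Appl. \textbf{28} (2006).

\bibitem{SV16} J.~Sj\"ostrand and M.~Vogel, \emph{Large bi-diagonal
matrices and random perturbations}, J. Spectr. Theory \textbf{6} (2016),
arXiv:1512.06076.

\bibitem{SV17} J.~Sj\"ostrand and M.~Vogel, \emph{Interior eigenvalue
density of large bi-diagonal matrices subject to random perturbations},
RIMS K\^oky\^uroku Bessatsu \textbf{B61} (2017).

\bibitem{SV21} J.~Sj\"ostrand and M.~Vogel, \emph{Toeplitz band matrices
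with small random perturbations}, Indag. Math. \textbf{32} (2021),
arXiv:1901.08982.

\bibitem{SV21b} J.~Sj\"ostrand and M.~Vogel, \emph{General Toeplitz
matrices subject to Gaussian perturbations}, Ann. Henri Poincar\'e
\textbf{22} (2021), arXiv:1905.10265.

\bibitem{TE} L.N.~Trefethen and M.~Embree, \emph{Spectra and
pseudospectra}, Princeton University Press, 2005.

\bibitem{VZ} M.~Vogel and O.~Zeitouni, \emph{Deterministic equivalence
for noisy perturbations}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\end{thebibliography}
\end{document}
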